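\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,longtable}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Ag}{\mathfrak A}\newcommand{\Sg}{\mathfrak S}
\newcommand{\II}{\mathrm{II}}\newcommand{\spn}{\operatorname{sp}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\g}[3]{\mbox{$\mathbf{#1}$\ $#2\,(#3)$}}

\begin{document}
\title[K3 surfaces and their symplectic quotients]{K3 surfaces with the same
N\'eron--Severi lattice as their quotient by a finite symplectic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite symplectic group on a projective K3 surface $X$, and let $Y$
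be the minimal resolution of $X/G$. Garbagnati found surfaces with
$NS(X)\simeq NS(Y)$ for twelve abelian groups. We prove that such surfaces exist
for exactly 58 of the 79 nontrivial symplectic groups, and for each group we
determine their Picard numbers. We also prove that $Y$ can be isomorphic to $X$
for exactly 54 groups. These are the nontrivial Galois groups of rational self-maps
of K3 surfaces. They include $\Sg_5$ and $\Ag_6$, but not $\Ag_5$.
\end{abstract}
\maketitle

\section{Introduction}

A finite group $G$ of automorphisms of a complex K3 surface $X$ is symplectic if
it fixes the holomorphic two-form. The minimal resolution $Y$ of $X/G$ is then a
K3 surface with the same Picard number. Nikulin \cite{N1} showed that $NS(X)$
contains the lattice $\Omega_G=(H^2(X,\Z)^G)^\perp$, which has no vectors of square
$-2$. In $NS(Y)$ its place is taken by the primitive lattice $M_G$ spanned by the
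exceptional curves, so in general $NS(X)$ and $NS(Y)$ differ. For projective $X$
we study the two properties
$$\text{(N)}\quad NS(X)\simeq NS(Y),\qquad\qquad \text{(I)}\quad X\simeq Y.$$
Property (I) says that $G$ is the Galois group of a rational self-map of $X$.

Van Geemen and Sarti \cite{vGSa} proved (N) for the generic elliptic K3 surface
with a 2-torsion section. Garbagnati \cite[Proposition 5.1]{G1} extended this to
the twelve nontrivial torsion groups of elliptic K3 surfaces, with both lattices
isometric to $U\oplus M_G$. Recently she found infinitely many further families
with (N) for the groups of order 2 and 3 \cite{G2}. Families with (I) arising from
isogenies of elliptic fibrations appear in \cite{vGSc,G2}, and Kummer surfaces
have (I) for $G=(\Z/2\Z)^4$, see \cite{GS}. Surfaces which are both cyclic covers
and cyclic quotients are studied in \cite{CG}. The Galois covers in these works are
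abelian. Here we treat all finite groups and all Picard numbers.

In {\it Section \ref{s:main}} we state the main result, Theorem \ref{main}.
Property (N) occurs for exactly 58 nontrivial groups, and we list the pairs $(G,\rho(X))$.
Property (I) occurs for exactly 54 groups, 40 of which are not abelian. In the same
section we describe the transcendental lattice of $Y$ as the intersection of that
of $X$ with a fixed sublattice of $H^2(X,\Z)^G$. In {\it Section \ref{s:lg}} we
prove local-global principles which reduce the problem to the primes dividing $|G|$.

{\it Section \ref{s:no}} excludes 21 groups, and {\it Section \ref{s:iso}}
constructs the surfaces with (I). In {\it Section \ref{s:four}} we show that the
remaining four groups admit (N) but not (I). The Picard numbers are found in
{\it Section \ref{s:rho}}. We use the published classification of symplectic actions;
the other computations are done by hand.

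\section{Background material}

\subsection{Lattices}
Lattices are taken over $\Z$ or $\Z_p$. We write $K(k)$ for $K$ with the form
multiplied by $k$, $\la k_1,\dots,k_s\ra$ for a diagonal lattice, and $\spn$ for
the span. We call $K$ \emph{divisible by $k$} if all products in $K$ are, and
\emph{$k$-modular} if $K(1/k)$ is unimodular. A $k$-modular lattice is called even or odd
when $K(1/k)$ is. The letters $u,u',u_i$ denote $p$-adic units.

Let $U$ be the hyperbolic plane, with isotropic basis $e,f$, and let $V$ have Gram
matrix $\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)$.
We use the following facts over $\Z_2$ \cite[Chapter 15]{CS}. Even unimodular
lattices are sums of copies of $U$ and $V$. They represent every $2u$, and their class
is unchanged when the form is multiplied by a unit. One has $U^2\simeq V^2$ and
$U\oplus\la2u\ra\simeq V\oplus\la10u\ra$. The odd unimodular binary lattices of
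determinant $3$ modulo $4$ are $\la1,-1\ra$ and $\la1,3\ra$, and both represent all units.

\subsection{Finite symplectic groups}
We put
$$n=|G|,\qquad L=H^2(X,\Z)^G,\qquad r=\operatorname{rk}L,\qquad h=|H^3(G,\Z)|.$$
Let $R$ be the root lattice spanned by the exceptional curves of $Y$, let $M=M_G$ be its
primitive closure, and let $P=M^\perp\subset H^2(Y,\Z)$. Every vector of square $-2$ in $M$ is
effective up to sign, hence lies in $R$.

Refining \cite{Mu}, Xiao \cite[Table 2]{X} lists the 81 pairs $(G,R)$ with $G\ne1$, and proves that
$M/R$ is dual to $G/[G,G]$. There are 79 groups, because $Q_8$ and $T_{24}$ occur twice. The
lattices $L$ were determined by Hashimoto \cite{H}; for $r=3$ see also \cite[Table 1]{BH}.
We collect these data in Table \ref{tab}, with the standard numbers and names ($D_k$ has order $k$).
The value of $h$ follows from $h^2=n^r/|\det L\det M|$, see Lemma \ref{DE}.

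For $r\ge4$, a factor $q^j$ in the table denotes a $q$-modular Jordan component of rank $j$. For $q$ a
power of 2 it is even exactly when it carries the index $\II$. Unimodular components
are omitted. For $r=3$ we give $[e_1^2,e_2^2,e_3^2;e_2e_3,e_1e_3,e_1e_2]$ for a basis $e_1,e_2,e_3$.
Nos.~70, 74 and 79 also have a second action, with $L$ in the same genus. Every action
extends, with the same $L$, to the last group of its row. The marks $\dagger$ and $*$
are explained in Theorem \ref{main}.

{\small
\begin{longtable}{c|l|p{8.2cm}}
\caption{Symplectic groups and invariant lattices.}\label{tab}\\
$r$&$L$&No., $G$, $(n,h)$\\ \hline
14&$2^8_\II$&\g{1}{C_2}{2,1}\\
10&$3^6$&\g{2}{C_3}{3,1}\\
10&$2^6_\II4^2_\II$&\g{3}{C_2^2}{4,2}\\
8&$2^24^4_\II$&\g{4}{C_4}{4,1}\\
8&$2^2_\II3^5$&\g{6}{D_6}{6,1}\\
8&$2^6_\II4^2$&\g{9}{C_2^3}{8,8}\\
7&$4^5$&\g{10}{D_8}{8,2}\\
7&$2^6_\II8^1$&\g{21}{C_2^4}{16,64}\\ \hline
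6&$5^4$&\g{5}{C_5}{5,1}, \g{16^\dagger}{D_{10}}{10,1}\\
6&$2^2_\II4^2_\II3^2$&\g{17}{\Ag_4}{12,2}\\
6&$2^4_\II3^4$&\g{7}{C_6}{6,1}, \g{18}{D_{12}}{12,2}\\
6&$2^2_\II4^4$&\g{11}{C_2\times C_4}{8,2}, \g{22}{C_2\times D_8}{16,8}\\
6&$3^49^1$&\g{15}{C_3^2}{9,3}, \g{30^\dagger}{\Ag_{3,3}}{18,3}\\ \hline
5&$2^38^2_\II$&\g{12}{Q_8}{8,1}\\
5&$4^33^2$&\g{34}{\Sg_4}{24,2}\\
5&$2^2_\II4^28^1$&\g{23}{\Gamma_2c_1}{16,4}, \g{39}{2^4C_2}{32,16}\\
5&$4^5$&\g{13^\dagger}{Q_8}{8,1}, \g{24}{Q_8*C_4}{16,4}, \g{40^\dagger}{Q_8*Q_8}{32,32}\\
5&$2^4_\II8^13^1$&\g{49}{2^4C_3}{48,16}\\ \hline
4&$2^14^18^2_\II$&\g{14}{C_8}{8,1}, \g{26}{SD_{16}}{16,1}\\
4&$2^25^3$&\g{32}{\mathrm{Hol}(C_5)}{20,1}\\
4&$7^3$&\g{8}{C_7}{7,1}, \g{33^\dagger}{C_7\rtimes C_3}{21,1}\\
4&$2^23^29^1$&\g{46}{3^2C_4}{36,3}\\
4&$2^2_\II3^39^1$&\g{31}{C_3\times D_6}{18,1}, \g{48}{\Sg_{3,3}}{36,2}\\
4&$2^2_\II4^23^2$&\g{35}{C_2\times\Ag_4}{24,2}, \g{51}{C_2\times\Sg_4}{48,4}\\
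4&$2^2_\II3^15^2$&\g{55^*}{\Ag_5}{60,2}\\
4&$4^38^1$&\g{41}{\Gamma_7a_1}{32,4}, \g{56}{\Gamma_{25}a_1}{64,16}\\
4&$4^2_\II3^3$&\g{19}{C_2\times C_6}{12,2}, \g{20}{Q_{12}}{12,1}, \g{36}{C_3\rtimes D_8}{24,2},
 \g{47}{C_3\times\Ag_4}{36,6}, \g{61}{\Ag_{4,3}}{72,6}\\
4&$2^2_\II4^18^13^1$&\g{65}{2^4D_6}{96,8}\\
4&$2^2_\II8^2$&\g{25}{C_4^2}{16,4}, \g{27}{C_2\times Q_8}{16,4}, \g{42}{\Gamma_4c_2}{32,8},
 \g{50^\dagger}{4^2C_3}{48,4}, \g{57}{\Gamma_{13}a_1}{64,64}, \g{75^\dagger}{4^2\Ag_4}{192,64}\\ \hline
3&$[2,16,16;8,0,0]$&\g{38^\dagger}{T_{24}}{24,1}, \g{54^\dagger}{T_{48}}{48,1}\\
3&$[6,6,12;3,3,0]$&\g{62^*}{N_{72}}{72,2}\\
3&$[2,12,12;6,0,0]$&\g{63^\dagger}{M_9}{72,3}\\
3&$[4,4,20;0,0,1]$&\g{70}{\Sg_5}{120,2}\\
3&$[2,4,28;0,0,1]$&\g{74^\dagger}{L_2(7)}{168,2}\\
3&$[4,8,12;0,0,0]$&\g{66^\dagger}{2^4C_6}{96,4}, \g{76}{H_{192}}{192,8}\\
3&$[4,8,8;4,0,0]$&\g{37^\dagger}{T_{24}}{24,1}, \g{69^\dagger}{(Q_8*Q_8)\rtimes C_3}{96,8}, \g{77}{T_{192}}{192,8}\\
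3&$[8,8,8;2,4,4]$&\g{52^*}{C_2^2\times\Ag_4}{48,4}, \g{53}{2^2Q_{12}}{48,2}, \g{68}{2^3D_{12}}{96,4},
 \g{72}{\Ag_4^2}{144,12}, \g{78}{\Ag_{4,4}}{288,12}\\
3&$[2,8,12;0,0,1]$&\g{79}{\Ag_6}{360,6}\\
3&$[4,8,8;0,0,0]$&\g{28^\dagger}{\Gamma_2d}{16,1}, \g{29^\dagger}{Q_{16}}{16,1}, \g{43^\dagger}{\Gamma_7a_2}{32,2},
 \g{44}{\Gamma_3e}{32,2}, \g{45^\dagger}{\Gamma_6a_2}{32,4}, \g{58}{\Gamma_{22}a_1}{64,4}, \g{59}{\Gamma_{23}a_2}{64,4},
 \g{60^\dagger}{\Gamma_{26}a_2}{64,8}, \g{67^\dagger}{4^2D_6}{96,2}, \g{71^\dagger}{F_{128}}{128,16},
 \g{80^\dagger}{F_{384}}{384,16}\\
3&$[4,4,12;2,2,0]$&\g{64^*}{2^4C_5}{80,4}, \g{73}{2^4D_{10}}{160,4}, \g{81^\dagger}{M_{20}}{960,32}
\end{longtable}}

In some cases we need the class of $L\otimes\Z_2$, which is read off from the
discriminant forms in \cite{H}:
\begin{equation}\label{two}
\begin{array}{rl@{\qquad}rl}
9:&U(2)^3\oplus\la-4,-4\ra&35,51:&U(2)\oplus\la-4,-4\ra\\
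10:&U\oplus\la4,4,-4,-4,-4\ra&34:&U\oplus\la-4,-4,-4\ra\\
11,22:&U(2)\oplus\la4,4,-4,-4\ra&14,26:&\la2,4\ra\oplus U(8)\\
17:&U\oplus V(2)\oplus V(4)&19,20,36,61:&U\oplus V(4)\\
55:&U\oplus V(2)&25,27,42,57:&V(2)\oplus\la8u,8u'\ra.
\end{array}
\end{equation}
Moreover, the $5$-modular component for No.~55 has symbol $5^{-2}$, so it is anisotropic.

\section{The main theorem and the transcendental lattice of the quotient}\label{s:main}

\begin{theorem}\label{main}
Let $G\neq1$ be a finite group.

{\rm i)} There is a symplectic action of $G$ on a projective K3 surface with
$NS(X)\simeq NS(Y)$ if and only if $G$ appears in Table \ref{tab} without the mark
$\dagger$. There are 58 such groups.

{\rm ii)} For such a group, the Picard numbers of these surfaces are exactly the
integers $\rho$ with $\rho_0\le\rho\le20$, where $\rho$ must be even unless $|G|$ is a square, and
$$\begin{array}{c|l}
\rho_0&G\\ \hline
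10&C_2\\
14&C_3,\ C_2^2\\
16&C_4,\ C_2^3,\ C_2^4\\
17&C_3^2,\ C_2\times D_8\\
18&C_5,\ C_6,\ D_6,\ D_8,\ C_2\times C_4,\ \Ag_4,\ D_{12},\ \Sg_4\\
19&\Gamma_2c_1,\ Q_8*C_4,\ \Sg_{3,3},\ \Gamma_{25}a_1\\
20&\text{the other 38 groups.}
\end{array}$$

{\rm iii)} There is a symplectic action of $G$ on a projective K3 surface with
$X\simeq Y$ if and only if $G$ is one of the groups in {\rm i)} other than the four groups
$C_2^2\times\Ag_4$, $\Ag_5$, $N_{72}$, $2^4C_5$ marked $*$. For the 42 unmarked
entries with $r\ge4$, the periods of such surfaces are dense in the period domain of $L$.
\end{theorem}

Let $\theta:H^2(Y,\Z)\to L$ be the pull-back along the quotient map, taken on the open set where $G$
acts freely. We put
$$E=\theta(H^2(Y,\Z)),\qquad D=\theta(P).$$

\begin{lemma}\label{DE}
One has $L/E\simeq H^3(G,\Z)$, $E\simeq P^\vee(n)$ and $D=nE^\vee\simeq P(n)$. In
particular $nL^\vee\subset D$ with index $h$, and all squares in $D$ are divisible by $2n$.
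The map $\theta$ induces a Hodge isometry
$$T_Y(n)\simeq T_X\cap D$$
of transcendental lattices. If $G'\subset G$, then $E_G\subset E_{G'}$.
\end{lemma}
\begin{proof}
By Whitcher \cite[Theorem 2.1]{W}, $\theta$ has kernel $M$ and cokernel $H^3(G,\Z)$,
and it multiplies the form on $H^2(Y,\Z)/M=P^\vee$ by $n$. This gives the first two
assertions. As $\theta$ preserves periods, $\theta(T_Y)=(T_X\otimes\Q)\cap D$.
Finally, the quotient by $G$ factors through the quotient by $G'$.
\end{proof}

\begin{lemma}\label{real}
Let $T\subset L$ be primitive of signature $(2,t-2)$. There is a projective K3 surface
with a symplectic action of $G$ having the same pair $(L,D)$ and transcendental lattice $T$.
Its period can be any period point of $T\otimes\C$ lying in no proper rational subspace.
\end{lemma}
\begin{proof}
Consider the pairs $(\omega,\kappa)$ formed by a period point $\omega$ of $L$ and a positive
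vector $\kappa\in\omega^\perp\cap(L\otimes\R)$, oriented like the period and an invariant K\"ahler class of $X$.
Remove the pairs orthogonal to a $(-2)$-vector of $H^2(X,\Z)$. Since $\Omega_G$
has no such vectors, we remove a locally finite union of submanifolds of codimension three.
So what remains is connected, and every $\omega$ still occurs.

The refined period map is bijective
\cite[VIII.12, VIII.14]{BHPV}, so these pairs parametrize a family of marked K3 surfaces.
By the Torelli theorem $G$ acts on this family. The lattice $D$ depends only on the topology of the action,
so it is constant.
\end{proof}

When we work at a prime $p$, we tensor all lattices with $\Z_p$ without changing notation, and we write $n=p^vm$ with
$p\nmid m$. Note that $E/D\simeq M^\vee/M$, and that $x^2/n$ corresponds to minus the discriminant form of $M$.

\begin{lemma}\label{sing}
Let $p=2$.

{\rm a)} $E$ is divisible by $n/8$. It is divisible by $n/4$ except possibly for Nos.~14, 26, 28, 44, 54, 58, 67.
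It is divisible by $n/2$ if $G$ has no element of order 4, and for Nos.~27, 45, 57.

{\rm b)} $E$ contains a vector of square $2u$ for Nos.~10, 17, 19, 34, 36, 55, 61, 62, 70, 79,
and one of square $4u$ for Nos.~22, 44.

{\rm c)} For Nos.~23, 53 all squares in $E$ are divisible by 8.
\end{lemma}
\begin{proof}
We read $R$ from \cite[Table 2]{X} and write the elements of $R^\vee/R$ componentwise.

a) The exponent of $M^\vee/M$ divides that of $R^\vee/R$. This settles all cases except
No.~43, where $R=2A_7+5A_1$ and $M/R$ has an element $\gamma$ of order 4. The class $4$ of $A_7$
contains a $(-2)$-vector, so $2\gamma=(4,4;0)$. Hence the two $A_7$-entries of any element of
$M^\vee/R$ have the same parity, and $4M^\vee\subset M$.

b) For Nos.~10, 22, 34, 36, 61, 62, 70, 79, exactly two components have type $A_3$ or $D_5$ and none has type $A_7$.
The class $(2,2;0)$ contains a $(-2)$-vector, so it is not in $M/R$. Therefore some
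element of $M^\vee/R$ has exactly one odd entry on these two components, and its square is $u/4$.
For No.~44 the same argument on the unique $A_7$ gives a square $u/8$. For Nos.~17, 55
the index $[M:R]$ is odd, and a component $A_1$ gives a square $u/2$.
No.~19 is a subgroup of No.~61.

c) Here four components have type $A_3$ or $D_5$, the others have type $A_1$ or $A_2$, and $M/R$ has an element $\gamma$ of order 4.
Since $M$ is even and has no new roots, $2\gamma=(2,2,2,2;0)$. So each element of $M^\vee/R$ has an even number of odd
entries on these components, and its square lies in $\frac12\Z_2$.
\end{proof}

\begin{lemma}\label{struct}
{\rm a)} If $p\nmid h$, which holds when $v\le1$, then $D=nL^\vee$.

{\rm b)} If $p=3$ and $v=2$, then $D=3L+9L^\vee$.

In the remaining statements $p=2$.

{\rm c)} For Nos.~3, 10, 17--19, 34, 36, 47, 48, 55, 61, 62, 70, 79, write $L=B\oplus C$ with $B$
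unimodular of rank two and $C$ divisible by 2. Then $E=B'\oplus C$ and $D=2^{v-1}B'\oplus nC^\vee$,
where $B'$ is 2-modular of index two in $B$. Except possibly for Nos.~3, 18, 47, 48, the lattice $B'$ is odd.
In that case it represents every $2u$, and $B'=\spn(e\pm f)$ if $B=U$.

{\rm d)} For Nos.~21, 39, 49, 52, 64--66, 68, 72, 73, 78, write $L=H\oplus C\oplus\Z_2w$ with $H$ even 2-modular,
$C$ 4-modular and $w^2=8u$, where $H$ or $C$ may be zero. Then
$$E=2L+\Z_2w,\qquad D=2^{v-3}(2H\oplus C\oplus\Z_2w).$$

{\rm e)} $E=2L$ for Nos.~40, 56, 69, 76, 77, and $E\subset2L$ for Nos.~57, 71.
\end{lemma}
\begin{proof}
Part a) follows from Lemma \ref{DE}.

b) The 3-part of $R^\vee/R$ has exponent 3, so $E$ is divisible by 3.
The unimodular component of $L$ has rank 1 if $3\mid h$ and rank 0 otherwise.
So $E=L\cap3L^\vee$, and we dualize.

c) $E$ is divisible by 2, so its image in $B/2B$ is at most a line. Since $E$ has index two,
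it is the preimage of a line. The rest is Lemma \ref{sing} b).

d) For No.~21 we have $L/E\simeq H^3(C_2^4,\Z)\simeq(\Z/2)^6$, so $E$ contains $2L$ with index two.
The other groups contain $C_2^4$ and have $[L:E]=2^{r-1}$, so the same holds for them by Lemma \ref{DE}.
Dually, $D$ has index two in
$$2^{v-1}L^\vee=2^{v-2}H\oplus2^{v-3}C\oplus2^{v-4}\Z_2w.$$
Here $v\in\{4,5\}$, and $v=5$ if $C\ne0$. The squares in the first two summands
are divisible by $2^{v+1}$, while that of $2^{v-4}w$ is not. This determines $D$, hence $E$.

e) The Schur multiplier of the extraspecial group $Q_8*Q_8$ is $(\Z/2)^5$ \cite{K}. So
$E=2L$ for No.~40, and $E\subset2L$ for its overgroups Nos.~69, 77. Nos.~56, 57, 71, 76 contain $C_2^4$,
and their $E$ is divisible by 16. For No.~21 the vectors of $E\setminus2L$ have square $8u$,
so again $E\subset2L$. Comparing indices gives the equalities.
\end{proof}

\section{From local to global solutions}\label{s:lg}

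\begin{defi}
A \emph{solution at $p$} is a nondegenerate primitive sublattice $T\subset L\otimes\Z_p$
with $T\cap D\simeq T(n)$. It is \emph{scalar} if $T\cap D=p^{v/2}T$. It is \emph{complex} if it has rank two
and $T\cap D=JT$ for a skew-adjoint $J\in\operatorname{End}(T)$ with $J^2=-n$.
\end{defi}

Let $L/D\simeq\bigoplus_{i=1}^r\Z/p^{a_i}$ and, for $T$ primitive of rank $t$, let
$T/(T\cap D)\simeq\bigoplus_{i=1}^t\Z/p^{b_i}$, with $a=(a_i)$ and $b=(b_i)$ decreasing.
The second group is a subgroup of the first, and the quotient has at most $r-t$ generators.
Together with a comparison of determinants, this shows that a solution satisfies
\begin{equation}\label{ineq}
a_i\ge b_i\ge a_{i+r-t},\qquad b_1+\dots+b_t=tv/2.
\end{equation}
In particular $t$ is even if $v$ is odd. A small $p$-adic perturbation of a basis of a solution
spans a solution again.

\begin{prop}\label{LG1}
If {\rm(N)} holds with $\rho(X)=22-t$, then $2\le t<r$ and there are solutions of rank $t$
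at all $p\mid n$. Conversely, if such solutions exist, $2\le t<r$ and $t\le10$, then {\rm(N)} holds for some surface with $\rho=22-t$.

If moreover $n$ is a square and the solutions are scalar, then {\rm(I)} holds for some surface with $\rho=22-t$.
For $t=2$ the periods of these surfaces are dense.
\end{prop}
\begin{proof}
By \cite[Corollary 1.9.4]{N2}, (N) implies that $T_X$ and $T_Y$ are in the same genus.
For $t\le10$ the converse holds by \cite[Corollary 1.13.3]{N2}. Also $t<r$, because $L$ contains an ample class.
By Lemmas \ref{DE} and \ref{real}, it remains to construct a primitive $T\subset L$ of signature $(2,t-2)$
which is a solution at every prime.

If $n$ is a square, there is no condition at the primes not dividing $n$, and weak
approximation in the Grassmannian suffices. Scalar solutions give $T\cap D=\sqrt n\,T$.
Then $T_X$ and $T_Y$ are Hodge isometric, and $X\simeq Y$ by \cite[Theorem 1.14.4]{N2} and the Torelli theorem.

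Now suppose that $n$ is not a square, so $t$ is even. We adapt an approximation argument from \cite{HKK}.
Let $S$ be the set of primes dividing $2n$. If $n$ is odd, a unimodular summand of rank $t$ is a solution at 2.
For $p\in S$ choose a basis $(x_{j,p})$ of a solution whose initial segments are nondegenerate.
We construct $x_1,\dots,x_t\in L$ with $x_j$ close to $x_{j,p}$, such that the Gram determinant $d_j$
of $x_1,\dots,x_j$ is an $S$-unit times a prime outside $S$. We also require the signs $+,+,-,+,-,\dots$ for the $d_j$, which give the signature $(2,t-2)$.

Given $x_1,\dots,x_{j-1}$, the determinant $d_j$ is a quadratic form $Q(x_j)$ of rank $r-j+1\ge2$.
It is nonzero modulo every prime $\ell\notin S$, because $L$ is unimodular at $\ell$ and $\ell^2\nmid d_{j-1}$.
If its rank is two, then $j\ge2$ and its determinant is $d_{j-1}\det L$ up to squares, so it is irreducible.
Choose $z_0\in L$ close to the $x_{j,p}$ with $Q(z_0)$ of the required sign. By the Chinese remainder theorem, choose
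$z_1$ such that $Q(sz_0+s'z_1)$ is irreducible over $\Q$ and nonzero modulo every $\ell\notin S$.
(In rank at least three, make it anisotropic modulo an auxiliary prime.)

This binary form is a multiple of the norm form of a lattice in a quadratic field. Every ray class contains infinitely many prime ideals of degree one.
So there is $(s,s')$, arbitrarily close to $(1,0)$ at $S$, at which the value has the sign of $Q(z_0)$ and is an $S$-unit times a prime outside $S$.
This defines $x_j$.

The span $T$ of the $x_j$ is primitive and is a solution at $S$. Let $q$ be the prime outside $S$ which divides $d_t$.
At the other primes $T$ is unimodular of even rank, hence a solution. Thus $T$ and $T(n)$ are
isometric over every completion of $\Q$ except possibly $\Q_q$. By Hilbert reciprocity, the ratio
$(n,(-1)^{t/2}d_t)_q$ of their Hasse invariants at $q$ is 1. So $n$ is a square in $\Z_q$, and $T$ is a solution at $q$ too.
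\end{proof}

\begin{prop}\label{LG2}
Suppose that $r\ge4$ and that there are complex solutions at all $p\mid n$. Then the periods of the surfaces with {\rm(I)} and $\rho=20$ are dense.
\end{prop}
\begin{proof}
We seek positive definite primitive $T\subset L$ of rank two with $T\cap D=JT$, where $J$ is skew-adjoint and $J^2=-n$.
Such a $J$ preserves the orientation, so it is a Hodge isometry $T(n)\to T\cap D$, and (I) follows as before.

Complex solutions also exist at $p\nmid n$: take vectors of squares $2$ and $2n$ in two orthogonal unimodular planes.
Put $\vartheta=\sqrt{-n}$. A vector $y+\vartheta x$ is isotropic exactly when $x\cdot y=0$ and $y^2=nx^2$.
If $x^2\neq0$, its line determines the plane $W$ spanned by $x,y$, with $Jx=y$ and $Jy=-nx$.
The local solutions and the Hasse--Minkowski theorem over $\Q(\vartheta)$ therefore give a nonzero isotropic $\xi\in L\otimes\Z[\vartheta]$.
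For $z\in L\otimes\Z[\vartheta]\simeq\Z^{2r}$ put
$$\omega(z)=(z^2)\,\xi-2(z\cdot\xi)\,z=y(z)+\vartheta x(z).$$
This parametrizes a dense open subset of the quadric over every completion.

Let $Z\subset\mathbb A^{2r}$ be defined by the $2\times2$ minors of $(x(z),y(z))$. We claim that $Z$ has codimension at least two.
Over $\C$ the variables $z,\bar z$ are independent, and $Z$ is the locus where $\omega$ and $\bar\omega$ are linearly dependent.
The equation $\omega=0$ means $z^2=z\cdot\xi=0$, which has codimension two, and similarly for $\bar\omega$.
If $\omega$ spans a given line other than $\C\xi$, then $z$ lies in a given plane, of codimension $r-2\ge2$.
If both $\omega$ and $\bar\omega$ span $\C\xi$, we get one condition on $z$ and at least one on $\bar z$. This proves the claim.

We finish with an elementary form of the sieve of Ekedahl \cite{E}, compare \cite{CX}.
Fix an integral point $z_*\notin Z$. Let $S$ consist of the primes dividing $n$ and those dividing all the minors at $z_*$.
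Let $\mathcal C\subset\R^{2r}$ be an open convex cone on which $W$ is close to a given positive plane.
Choose an integral point $z_0\in\mathcal C\setminus Z$ and a product $N$ of powers of the primes of $S$, such that every $z\equiv z_0\pmod N$
gives complex solutions $W\cap L$ at all $p\in S$.

Next choose an integral $z_1\in\mathcal C$ such that the line $z_0+sz_1$ misses $Z$, and such that $z_0+z_1\equiv z_*$
modulo each prime outside $S$ which divides all the minors at $z_0$. On this line the minors generate an ideal of $\Z[s]$
containing an integer $N'\ne0$. Modulo each prime outside $S$, some minor is nonzero at $s=0$ or at $s=1$.
Applying the Chinese remainder theorem to $N$ and the primes dividing $N'$, we find $s>0$ with $N\mid s$ for which the minors have no common prime factor outside $S$.

For this $s$ let $T=W\cap L$. At $\ell\notin S$ the vectors $x,y$ form a basis of $T$, so $JT=T=T\cap D$.
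At $S$ the equality $JT=T\cap D$ holds by construction.
\end{proof}

At a prime $p$ put $\mu=p^{\lfloor v/2\rfloor}$ and $k=n/\mu^2$. We call $(x,y)$ a \emph{good pair} if it is an orthogonal basis of a primitive $T$ with
$$y^2=ku^2x^2\ne0,\qquad T\cap D=\spn(k\mu x,\mu y).$$
After rescaling $y$ so that $u=1$, the map $Jx=\mu y$, $Jy=-k\mu x$ makes $T$ a complex solution.

\begin{lemma}\label{easy}
{\rm a)} Let $v=1$, and let $r_0,r_1$ be the ranks of the unimodular and $p$-modular components $L_0,L_1$ of $L$.
A solution of rank $t=2s<r$ exists if and only if $s\le\min(r_0,r_1)$. For $s=1$ it can be taken complex.

{\rm b)} Let $v$ be even. Let $\nu_+,\nu_0,\nu_-$ be the numbers of $a_i$ greater than, equal to and smaller than $v/2$,
and put $\sigma=\nu_0+\min(\nu_+,\nu_-)$. If $n$ is a square, there are scalar solutions of every rank $t\le\sigma$.
\end{lemma}
\begin{proof}
a) We have $D=pL_0\oplus L_1$, so the bound follows from \eqref{ineq}. Conversely, let $K$ be a nondegenerate lattice of rank $s$ which embeds
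primitively in both $L_0$ and $L_1(1/n)$. Then $K\oplus K(n)$ is a solution, given by a good pair if $s=1$.
The two lattices $L_0$ and $L_1(1/n)$ are unimodular, and even if $p=2$ by Table \ref{tab}. If $r_0\ne r_1$, the smaller is a summand
of the larger, so $K$ exists. If $r_0=r_1$, the table shows that $r=4$, and we take $K=\la2\ra$.

b) Choose a basis $(x_i)$ of $L$ with $D=\spn(p^{a_i}x_i)$. Take the $x_i$ with $a_i=v/2$, and the vectors
$p^{a_i-v/2}x_i+x_j$ for disjoint pairs with $a_i>v/2>a_j$. Any $t$ of these span a primitive $T$ with $T\cap D=p^{v/2}T$.
A small perturbation makes $T$ nondegenerate.
\end{proof}

\section{Groups for which the N\'eron--Severi lattices are never isometric}\label{s:no}

\begin{prop}\label{no}
Property {\rm(N)} fails for every action marked $\dagger$.
\end{prop}
\begin{proof}
If $v$ is odd and $D$ is a multiple of $L$, then \eqref{ineq} fails. By Lemma \ref{struct} a) this happens at $p=3$ for
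Nos.~33, 50, 67, 74, 75, 80, 81, and at $p=2$ for Nos.~13, 16, 30, 37, 63. By parts d) and e) of that lemma it also happens for
Nos.~40, 66, 69, where $p=2$, $v=5$ and $D=4L$.

In the other cases we take $p=2$. We have $r=3$ and $t=2$, so \eqref{ineq} requires $a_1+a_2\ge v$. This excludes No.~38, with $a=(2,0,0)$, and
Nos.~28, 29, with $a=(2,1,1)$. For No.~54 we have $L=\la2\ra\oplus V(8)$ and $a=(3,1,1)$. So $b_1=3$, and $T$ contains a vector of square $2u$.
This is impossible, since $T$ would embed in $P\simeq L^\vee(48)$, where all squares are divisible by 4.

For Nos.~43, 45, 60, 71 we have $L=\la4,8,8\ra$. The vectors with square divisible by 16 form the 16-modular lattice
$F=\spn(2e_1,e_2\pm e_3)$. Lemma \ref{sing} a), Lemma \ref{struct} e) and the value of $h$ give
$$\begin{array}{llll}
43:&E=\spn(2e_1,e_2,e_3),&a=(2,2,2),&v=5,\\
45:&E=F,&a=(2,2,1),&v=5,\\
71:&E=\spn(4e_1,2e_2,2e_3),&a=(3,3,3),&v=7.
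\end{array}$$
No.~60 lies in No.~71, a Sylow subgroup of $F_{384}$. So its $E$ is one of the three lattices strictly between $\spn(4e_1,2e_2,2e_3)$ and $F$.
For two of them, $D$ would contain $4e_1$ or $4e_1+4e_2$, whose squares are not divisible by 128. Hence $E=2L$, $a=(3,2,2)$ and $v=6$.
In all four cases $a_1+a_2<v$.
\end{proof}

\section{K3 surfaces isomorphic to their quotient}\label{s:iso}

\subsection{Groups of square order}

\begin{prop}\label{square}
For the unmarked groups of square order there are scalar solutions at $p=3$ of every rank $t<r$. At $p=2$ one has the following
values, where exponents denote repetition. In particular, by Proposition \ref{LG1}, {\rm(I)} holds on a dense set of periods.
$$\begin{array}{c|c|l|c||c|c|l|c}
\text{No.}&v&a&\sigma&\text{No.}&v&a&\sigma\\ \hline
3&2&(2,1^7,0^2)&8&27&4&(2^2,1^2)&2\\
4&2&(2^2,1^2,0^4)&4&46&2&(2^2,1^2)&2\\
21&4&(2^6,1)&6&47&2&(2,1,0^2)&2\\
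22&4&(2^5,1)\text{ or }(3,2^3,1^2)&5\text{ or }4&48&2&(2,1^3)&3\\
23&4&(3,2^2,1^2)&3&56&6&(3^3,2)&3\\
24&4&(2^3,1^2)&3&57&6&(3^2,2^2)&2\\
25&4&a_2\ge2>a_3&\ge2&58,59&6&(3^2,2)&2\\
26&4&(3,2,1^2)&2&72&4&(2^2,1)&2
\end{array}$$
\end{prop}
\begin{proof}
The claim at $p=3$ follows from Lemma \ref{struct} b). That lemma also gives $a$ for Nos.~3, 4, 21, 26, 46, 47, 48, 56, 72.
In the other cases we use $[D:nL^\vee]=h$.

\emph{No.~24.} By No.~40 we have $E\supset2L$, so $4L\subset D\subset2L$.

\emph{No.~25.} The group $L/D$ is a quotient of $L/16L^\vee$, which has type $(3,3,1,1)$. It contains $E/D\simeq M^\vee/M$, which is $(\Z/4)^2$ by \cite[\S7]{N1}.

\emph{Nos.~27, 57.} Write $L=H\oplus C$ with $H=V(2)$. Every vector with square divisible by 8 lies in the 8-modular
lattice $F=2H\oplus C$. So $E=F$ and $D=2F$ for No.~27. For No.~57, $E\subset2L$ is divisible by 32, so $E=2F$ and $D=4F$.

\emph{Nos.~58, 59.} As $E$ is divisible by 8, it lies in $\spn(2e_1,e_2,e_3)$. So $D\supset8L$.

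\emph{No.~23.} Write $L=H\oplus C\oplus\Z_2w$ as for No.~39. Then $E\supset2L+\Z_2w$, and $E$ is divisible by 4 with squares divisible by 8.
So the image of $E$ in $H/2H$ is at most a line. Also $E\cap C$ lies in the 8-modular lattice $C'=\spn(c_1\pm c_2)$, where $c_1,c_2$ is an orthogonal basis of $C$.
Since $h=4$, after changing the Jordan splitting we get
\begin{equation}\label{e23}
E=H'\oplus C'\oplus\Z_2w,\qquad D=4H'\oplus2C'\oplus2\Z_2w,
\end{equation}
where $H'$ is even 4-modular of index two in $H$.

\emph{No.~22.} Write $L=H\oplus C$ with $H$ 2-modular and $C$ 4-modular. The lattice $E$ is divisible by 4, and it contains $2L$ because
$H^3(C_2\times D_8,\Z)\simeq(\Z/2)^3$. If $E\subset2H\oplus C$, then $D\supset4L$ and $a=(2^5,1)$. Otherwise, after changing the splitting,
\begin{equation}\label{e22}
E=H'\oplus C',\qquad D=4H'\oplus2C''.
\end{equation}
Here $H'$ is 4-modular of index two in $H$, and $C'/2C$ and $C''/2C$ are planes in $C/2C$, each the orthogonal of the other. This gives $a=(3,2^3,1^2)$.
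\end{proof}

\subsection{The other groups with $r\geq4$}

\begin{prop}\label{nonsquare}
For the 27 unmarked entries with $r\ge4$ and $n$ not a square, there are complex solutions at all $p\mid n$.
Hence, by Proposition \ref{LG2}, {\rm(I)} holds on a dense set of periods.
\end{prop}
\begin{proof}
Lemma \ref{easy} a) covers the primes with $v=1$. For Nos.~31, 61 at $p=3$, the 3-modular component has rank three, so it contains a good pair by Lemma \ref{struct} b).
There remains $p=2$ with $v\ge2$. We use \eqref{two} and Lemma \ref{struct}, and $c_i$ denotes the standard basis of the 4-modular component unless stated otherwise.

\emph{Nos.~17, 18, 49.} Here $k=3$. The 2-modular component has a summand $T=V(2)$, and $T\cap D=\mu T$.
Take $J=\mu\sqrt{-3}$, using the Eisenstein structure of $V$.

\emph{No.~19.} Here $D=2B'\oplus V(4)$. The pair $(e+f,\ e-f+c_1)$ has squares $2,6$ and is good.

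\emph{Nos.~20, 36, 61.} We have $D=4U\oplus V(4)$ for No.~20, and $D=4B'\oplus2V(4)$ for the others.
The pair $(c_1+2e,\ c_2+2f+2(k-1)e)$ has squares $8,8k$ and is good.

\emph{No.~32.} Write $L=B\oplus C$ with $B$ unimodular and $C=\la2u_1,2u_2\ra$ with basis $c_1,c_2$. Then $D=4B\oplus2C$.
From $\det L=-500$ we get $u_1\equiv u_2\pmod4$. So $(c_1,c_2+2z)$ is good for a suitable $z\in B$ with $z^2\in\{0,2\}$.

\emph{Nos.~10, 34.} Here $D=4B'\oplus2C$. Take $y=c_1$ and $x\in B'$ with $y^2=kx^2$.

\emph{No.~14.} The standard basis of $\la2,4\ra$ is a good pair.

\emph{No.~12.} Write $L=H\oplus\Z_2c\oplus C$ with $H$ even 2-modular, $c^2=2u$, and $C$ even 8-modular. Then $D=4H\oplus4\Z_2c\oplus C$.
For $z$ primitive in $C$, the vector $y=2c+z$ has square $8u'$. Take $x\in H$ with $y^2=2x^2$.

\emph{Nos.~39, 65.} Take $y=w$ and $x\in H$ with $y^2=kx^2$.

\emph{Nos.~9, 35.} Write $L=H\oplus C$ with $H$ a sum of copies of $U(2)$. As $E$ is divisible by 4, its index shows that it is the preimage of a Lagrangian
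subspace of $H/2H$. So $E$ is 4-modular and $D=2E$. Choose an isotropic basis $e,f$ of one copy of $U(2)$ with $e\notin E$.
The pair $(e+(1-1/m)f+c_1,\ c_1+c_2+2f)$ has squares $-4/m,-8$ and is good.

\emph{No.~41.} Write $L=C\oplus\Z_2w$ with $w^2=8u$. As $E$ is divisible by 8, its image in $C/2C$ is at most an isotropic line.
So, after renumbering an orthogonal basis of $C$, we have $E=\spn(c_1\pm c_2,2c_3,w)$ and $D=4\spn(c_1\pm c_2,c_3,w)$.
For $x=c_1+2ic_3$ and $y=w+2jc_2$ with $i,j\in\{0,1\}$, the ratio $y^2/2x^2$ runs through all four classes of units. So one of these pairs is good.

\emph{Nos.~11, 42.} Write $L=H\oplus C$ with $H=V(2)$, and $C=\la20,4,-4,-4\ra$ or $\la8u,8u'\ra$ respectively.
Then $D$ contains $D_0=\mu(2H\oplus C)$ with index two. Indeed $D_0=8L^\vee$ for No.~11, while for No.~42 the lattice $E$ has index two in $2H\oplus C$.
Choose $y,y'\in C$, independent modulo 2, with squares of valuation 3. Choose a basis $x,x'$ of $H$ with $y^2=2x^2$ and $y'^2=2x'^2$.
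The images of $\spn(x,y)$ and $\spn(x',y')$ in $L/D_0$ meet trivially. So one of them meets $D/D_0$ trivially, and that pair is good.

\emph{No.~51.} Here $k=3$, and $E$ has index two in the corresponding lattice $E_0$ of No.~35. For each choice of the Lagrangian,
$E_0\simeq\la4,-4,-4,-4\ra$. We have $D=4E_0+\Z_2\,2z$ and $L=E_0+\Z_2\,z'/2$ for some $z,z'\in E_0\setminus2E_0$.
Consider the three sublattices of $E_0$ with bases
$$(0,1,-1,0),(0,0,1,-1);\quad(1,0,0,0),(0,0,1,2);\quad(0,1,1,1),(1,0,1,-1).$$
They are isometric to $V(-4)$, $\la4,12\ra$ and $\la-12,-4\ra$, so each carries a skew-adjoint $\sqrt{-3}$. Their images in $E_0/2E_0$ meet pairwise trivially.
So one of them, $T$, contains neither $z$ nor $z'$ modulo $2E_0$. Then $T$ is primitive in $L$ and $T\cap D=4T$.
\end{proof}

\subsection{The other groups with $r=3$}

\begin{prop}\label{three}
Property {\rm(I)} holds for the surfaces with $T_X=T=\spn(x,y)$ below.
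$$\begin{array}{c|l|l|l}
\text{No.}&x,\ y&T&\text{basis of }T\cap D\\ \hline
44&e_1,\ e_2&\la4,8\ra&8x,\ 4y\\
53&e_1,\ e_2&V(4)&4(x+y),\ 12x\\
68&e_2-e_3,\ e_1&\la12,8\ra&8x,\ 12y\\
70&e_1-e_2,\ e_3&\la6,20\ra&20x,\ 6y\\
73&e_2,\ e_1+e_2-2e_3&\la4,40\ra&40x,\ 4y\\
76&e_1,\ e_3&\la4,12\ra&24x,\ 8y\\
77&e_2,\ e_3&V(4)&8(x+y),\ 24x\\
78&e_2-e_3,\ e_2+e_3-e_1&\la12,12\ra&12(x+y),\ 12(x-y)\\
79&e_1-2e_2,\ e_3&\la30,12\ra&12x,\ 30y
\end{array}$$
For No.~53 it may be necessary to interchange $e_2$ and $e_3$.
\end{prop}
\begin{proof}
In each row the last lattice is isometric to $T(n)$. Since $T$ has an isometry of determinant $-1$, the isometry can be chosen to preserve the orientation,
and hence the Hodge structure. So it suffices to verify the last column.

We have $T\cap D=\{z\in T: z\cdot E\subset n\Z\}$. Lemma \ref{struct} gives $E$ over $\Z$:
$$\begin{array}{ll}
68:\ \spn(e_1,2e_2,2e_3),&70:\ \spn(e_1\pm e_2,e_3),\\
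73:\ \spn(e_1\pm e_2,2e_3),&76,77:\ 2L,\\
78:\ \spn(3e_1,x\pm y),&79:\ \spn(3e_1,x,y).
\end{array}$$
For No.~53, the lattice $E$ has index two, is divisible by 4, and has squares divisible by 8.
So $E=\spn(e_1,e_2,2e_3)$, up to interchanging $e_2$ and $e_3$. The last column follows in these eight cases.

For No.~44, $D$ is generated by $32L^\vee=\spn(8e_1,4e_2,4e_3)$ and one vector of $16L^\vee$ with square divisible by 64.
This vector is $4e_1$, $2e_2+2e_3$ or $4e_1+2e_2+2e_3$. The first would make $E$ divisible by 8, contrary to Lemma \ref{sing} b).
For the other two, $T\cap D=T\cap32L^\vee$.
\end{proof}

\section{The groups $C_2^2\times\Ag_4$, $\Ag_5$, $N_{72}$ and $2^4C_5$}\label{s:four}

\begin{prop}\label{four}
For Nos.~52, 55, 62, 64, property {\rm(N)} holds for some surface and {\rm(I)} holds for none.
\end{prop}
\begin{proof}
For (N) we apply Proposition \ref{LG1} with $t=2$. Lemma \ref{easy} a) covers the primes with $v=1$.
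At $p=2$ the 2-modular component is a solution for Nos.~52, 55, 64. For No.~62 there is a good pair as for No.~10,
and at $p=3$ the 3-modular component is a solution.

Suppose that (I) holds. Then $T=T_X$ has rank two, and $T\cap D=\alpha T$ for a Hodge endomorphism
$\alpha\in\Q(\sqrt{-\det T})$ of norm $n$. At $p=2$ we have $a=(2,2,1)$ for Nos.~52, 64, $a=(2,1,1,1)$ for No.~55,
and $a=(3,2,1)$ for No.~62. For No.~62 at $p=3$ we have $a=(1,1,0)$. By \eqref{ineq}, $\alpha=j\beta$ with $\beta\in\operatorname{End}(T)$ and
$$(j,N\beta)=(4,3),\ (2,15),\ (6,2),\ (4,5)\quad\text{for Nos. }52,\ 55,\ 62,\ 64.$$

We claim that if $p$ is odd, $v=1$ and $L_1$ is anisotropic, then $p\mid\operatorname{tr}\alpha$. Otherwise $\alpha$ has a
primitive eigenvector in $T\otimes\Z_p$ with unit eigenvalue. This vector is isotropic and lies in $D=pL_0\oplus L_1$.
Its $L_1$-component is then primitive with square divisible by $p^2$, a contradiction.
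The claim gives $\operatorname{tr}\beta=0$ for Nos.~55 and 64.

\emph{Nos.~52, 64.} At $p=2$ we have $D=4H\oplus2\Z_2w$ and $T\cap D=4T$. So $T$ projects onto $H$, and $T\simeq H$.
For No.~52, $H\simeq U(2)$, so $(\operatorname{tr}\beta)^2-12$ is a square in $\Q_2$. But none of $-12,-11,-8,-3$ is.
For No.~64, $H\simeq V(2)$, so $\Q_2(\beta)=\Q_2(\sqrt{-3})$. This contradicts $\beta^2=-5$.

\emph{No.~55.} Since $\beta^2=-15$ is a square in $\Q_2$, the lattice $T\otimes\Z_2$ contains a primitive isotropic vector.
As $2T\subset D$, it has the form $se+s'f+c$ with $s\equiv s'\pmod2$ and $c\in V(2)$.
The equation $2ss'+c^2=0$ forces $s,s'$ to be even, and then $c$ to be divisible by 2. This is a contradiction.

\emph{No.~62.} At $p=2$ we have $L=B\oplus C$ with $C=\la4u\ra$, $D=4B'\oplus2C$ and $b=(2,1)$.
So $T$ has a basis $x\in B'\oplus C$, $y\in2B'\oplus C$, independent modulo $2L$. It follows that $T\otimes\Z_2\simeq\la2u_1,4u_2\ra$.
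Among the integers of norm 2 this leaves only $\beta^2=-2$, so $T\simeq\la d,2d\ra$ with $d\equiv2\pmod4$.
At $p=3$ we have $T+D=L$, so $T$ is 3-modular. No prime $\ell\ge5$ divides $d$, because $L/\ell L$ has no totally isotropic plane.
Thus $T\simeq\la6,12\ra$. But the only vectors of square 6 in $L$ are $\pm e_1,\pm e_2$, and their orthogonal complements $\la6,36\ra$ do not represent 12.
\end{proof}

Propositions \ref{no}, \ref{square}, \ref{nonsquare}, \ref{three} and \ref{four} prove parts i) and iii) of Theorem \ref{main}.

\section{The Picard numbers}\label{s:rho}

Put $t=22-\rho$. The value $t=2$ occurs for all 58 groups. The next two propositions complete the proof of Theorem \ref{main} ii).

\begin{prop}
All Picard numbers listed in Theorem \ref{main} {\rm ii)} occur.
\end{prop}
\begin{proof}
For $C_2$ with $t=12$ and $C_2\times C_4$ with $t=4$ this is \cite[Proposition 5.1]{G1}. Otherwise we apply Proposition \ref{LG1}.
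Lemma \ref{easy} and Proposition \ref{square} supply all the local solutions except the following ones at $p=2$.

\emph{No.~4, $t=5,6$.} Let $B$ be the unimodular component. The 4-modular component has a summand $B(4)$.
Add to $B\oplus B(4)$ a summand of rank 1 or 2 of the 2-modular component.

\emph{No.~9, $t=4,6$.} Recall that $D=2E$, where $E$ is the preimage of a Lagrangian $I\subset H/2H$. The function $x^2/4$ is linear on $I$.
Replacing $H$ by the graph of a linear map $H\to\Z_2c_1$, we may assume that it vanishes. Then $H\simeq U(2)^3$ has isotropic bases $e_i,f_i$ with the $e_i$ spanning $I$.
Each $U(2)$ meets $D$ in $\spn(2e_i,4f_i)\simeq U(16)$. Take two or three of these summands.

\emph{Nos.~10, 34, $t=4$.} The lattice $C$ has a summand $\la4u_1,4u_2,4u_3\ra$, with $(u_i)=(-1,-1,-1)$ for No.~10 and $(3,3,-1)$ for No.~34.
Put $u=mu_2$. Then $(e+uf,c_2)$ and $(e-uf+c_1,c_3)$ are mutually orthogonal good pairs, and together they span a solution.

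\emph{Nos.~17, 18, $t=4$.} For No.~18 take the 2-modular component. For No.~17 take the sum of $V(2)$ and the plane $\la2,6\ra$ used for No.~19.
In both cases $T\cap D=2T$ and $T(3)\simeq T$.

\emph{No.~22, $t=5$.} We may assume \eqref{e22}. Since $P$ is even, the form $xy/4$ is alternating on the plane $\Pi=C''/2C$.
If it were nondegenerate, $P^\vee/P$ would be $(\Z/4)^4$, which is impossible for $R=2A_3+10A_1$. So $\Pi$ is Lagrangian, and it contains the characteristic class $\chi$ of $C/2C$.
Then $C'=C''$ is 8-modular, and $H'$ is odd by Lemma \ref{sing} b).

The function $x^2/4$ modulo 4 on $C/2C$ does not depend on the splitting. By \eqref{two} it vanishes on four classes other than $0$ and $\chi$.
One of them is not in $\Pi$, and it lifts to an isotropic vector $y$. Split $C=C_1\oplus C_2$ into odd binary lattices with $y\in C_2$.
Determinants show that $C_1\simeq H'$. So the sublattice $C_1'\subset C_1$ of vectors with square divisible by 8 is isometric to $2H$.

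Let $T=H\oplus C_1\oplus\Z_2y$. Its image modulo 2 meets $\Pi$ in the line spanned by $\chi$. So $T\cap D$ has index $2^{10}$ in $T$, and
$$T\cap D\simeq4H'\oplus2C_1'\oplus\la0\ra\simeq C_1(16)\oplus H(16)\oplus\la0\ra.$$
Now move $y$ slightly in $C_2$ so that $y^2\neq0$. Both $T\cap D$ and $T(16)$ still split off $C_1(16)\oplus H(16)$, and they have the same determinant. Hence they are isometric.
\end{proof}

\begin{prop}
No other Picard numbers occur.
\end{prop}
\begin{proof}
We have $t<r$, and $t$ is even unless $n$ is a square. Lemma \ref{easy} a) gives the bounds for Nos.~6, 49.
Condition \eqref{ineq} and Proposition \ref{square} give them for Nos.~4, 24, 27, 46, 57. It remains to exclude $t=r-1$ for
Nos.~3, 10, 12, 23, 25, 26, 39, 47.

Let $T=\ker\lambda$ be a solution at $p=2$, with $\lambda\in L^\vee$ primitive. Put $T'=(T\cap D)(1/n)\subset P$, so that $T'\simeq T$.
For a lattice $K$ divisible by 2, let $\delta(K)$ be the rank of $K(1/2)$ modulo 2.

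\emph{No.~26.} Here $b_1=3$, and we conclude as for No.~54.

\emph{Nos.~3, 25, 47.} By \eqref{ineq}, $T+D=L$. So the vector $n\lambda\in D$ has divisibility one in $P$, and it lies in a unimodular plane.
The unimodular component of $P$ has rank two. Hence $T'\simeq P_1\oplus\la2d\ra$, where $P_1$ is 2-modular for Nos.~3, 47 and 4-modular for No.~25.
For Nos.~3, 47 we have $D\cdot L\subset2\Z_2$, so $T$ is not divisible by 2, whereas $T'$ is.
For No.~25 we have $D\subset2H\oplus C$, so $\delta(T)=2>\delta(T')$.

\emph{Nos.~10, 12.} Consider the sum of a unimodular plane and a 4-modular lattice. If a sublattice $K$ is divisible by 2, then $K$ has a sublattice of index at most two
which is divisible by 4, so $\delta(K)\le2$. For No.~10 this applies to $T\subset L$. But $P$ is divisible by 2 with $\delta(P)=5$, so $\delta(T')\ge3$.
For No.~12 it applies to $T'\subset P$. But \eqref{ineq} gives $T+8L^\vee=L$, so $\delta(T)=3$.

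\emph{No.~39.} Here $D=4F$ with $F=2H\oplus C\oplus\Z_2w$, and \eqref{ineq} gives $T+F=L$. So $T=H_1\oplus T_1$ with $H_1$ even 2-modular of rank two and $T_1\subset F$.
Then $T'=H_1(2)\oplus T_1(1/2)$, so $T_1$ must be even 4-modular. This is impossible, because the vectors of $F$ with square divisible by 8 form a lattice divisible by 8.

\emph{No.~23.} We use \eqref{e23} and put $K=C'\oplus\Z_2w$. By \eqref{ineq}, $\lambda(D)=2\Z_2$, so $T+K=L$.
Hence $\delta(T)=2$, and $T$ contains a vector $c\in c_1+K$ with $c\cdot T\subset4\Z_2$ and $c^2=4u$.

On the other hand $P\simeq H'\oplus K(1/4)$, and $T'$ is the kernel of $\lambda/2$, which takes even values on the summand $H'$.
If $\delta(T')=2$, the radical of $T'(1/2)$ modulo 2 is therefore the image of $H'$. So every $c\in T'$ with $c\cdot T'\subset4\Z_2$ lies in $H'+2P$,
and its square is divisible by 8. This contradicts $T'\simeq T$.
\end{proof}

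\section{Final remarks}

\begin{rem}
By Theorem \ref{main} ii), the $(U\oplus M_G)$-polarized families of \cite{G1} have the smallest Picard number compatible with (N) for eleven of the twelve groups.
The exception is $C_3^2$. For this group, and also for $C_2^4$, $\Sg_{3,3}$ and $\Gamma_{25}a_1$, there are scalar solutions of rank $r-1$.
They give families with generic Picard number $\operatorname{rk}\Omega_G+1$ all of whose members satisfy $X\simeq Y$.
\end{rem}

\begin{rem}
For $\Ag_6$, the surface of Proposition \ref{three} has transcendental lattice $\la12,30\ra$ and an invariant ample class of square 2.
It admits a Galois rational self-map of degree 360. By Theorem \ref{main}, $\Ag_6$ is the only nonabelian simple Galois group of a self-map of a K3 surface.
\end{rem}

\begin{rem}
For property (I) we have determined the groups, and each of them occurs with $\rho=20$. We have not determined the smallest Picard number with (I) for every group.
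\end{rem}

\end{document}
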